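\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\df}{\bf\boldmath}
\newcommand{\egg}{\hfill \ensuremath{\Diamond}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Tolerance of Perturbed Lattices]
{Tolerance of Perturbed Lattices \\ and Transience of Random Walks}
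\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G55; Secondary 60G30, 60G50}
\keywords{perturbed lattice, insertion tolerance, deletion tolerance, rigidity,
transience}

\begin{abstract}
Displace the points of $\Z^d$ by i.i.d.\ random vectors. Holroyd and Soo asked
which displacement laws make the resulting process tolerant of the insertion or
deletion of a point. We show that the answer is governed by the symmetrized
random walk that the law generates. Suppose the law is locally regular or has a
Gaussian component; its tails may be arbitrary. If the walk is recurrent, then
the process is rigid at every scale of displacement. If the walk is transient,
then the process is insertion- and deletion-tolerant at all large scales. For
radially decreasing doubling densities in dimensions one and two, tolerance is
equivalent to transience at every scale, while for irregular tails there can be
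a phase transition even on the line. The main tool is a converse to the variance
criterion of Ghosh and Peres: a lower bound on the variances of linear
statistics implies absolute continuity.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a random variable in $\R^d$ with a density $f$, and let
$(Y_z)_{z\in\Z^d}$ be independent copies of $Y$. The {\df perturbed lattice} is
the point process
\[
\Lambda=\Lambda(Y):=\sum_{z\in\Z^d}\delta_{z+Y_z}.
\]
Write $X\prec X'$ if the law of $X$ is absolutely continuous with respect to
that of $X'$, and write $\leb$ for Lebesgue measure. Following Holroyd and Soo
\cite{HS}, we call $\Lambda$ {\df insertion-tolerant} if
$\Lambda+\delta_U\prec\Lambda$ whenever $U$ is independent of $\Lambda$ and
uniform on a Borel set of finite positive volume. We call it
{\df deletion-tolerant} if $\Lambda-\delta_Z\prec\Lambda$ whenever the random
variable $Z$ is a.s.\ a point of $\Lambda$, and {\df tolerant} if it has both
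properties. Following Ghosh and Peres \cite{GP}, we call $\Lambda$ {\df rigid}
if for each bounded Borel set $S$, the count $\Lambda(S)$ is a.s.\ equal to a
measurable function of $\Lambda|_{S^c}$. Adding or removing a point in $S$
destroys such an identity, so a rigid process has neither kind of tolerance.

Holroyd and Soo proved that both kinds of tolerance fail when $d\le 2$ and
$\E\|Y\|^d<\infty$. They asked which laws give tolerance, and in particular
whether an infinite mean suffices when $d=1$. We will answer this in terms of a
random walk. Call $Y$ {\df transient} or {\df recurrent} according as the random
walk with steps distributed as $Y-Y'$ is transient or recurrent, where $Y'$ is
an independent copy of $Y$. Let $\chi(k):=\E e^{ik\cdot Y}$. By the theorem of
Chung and Fuchs \cite{CF}, $Y$ is transient if and only if
\begin{equation}\label{cf}
\int_{\|k\|<1}\frac{dk}{1-|\chi(k)|^2}<\infty .
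\end{equation}
This condition is unaffected by scaling $Y$, and it always holds if $d\ge3$.

Some hypothesis on $Y$ is needed, since bounded perturbations never give
tolerance \cite{HS}. We call $Y$ {\df smooth} if at least one of the following
holds.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that $f(x)\le Cf(y)$ whenever $\|x-y\|\le1$.
\item $Y=X+N$, where $N$ is a non-degenerate Gaussian vector and $X$ is an
arbitrary random vector independent of $N$.
\end{enumerate}
Thus the tails of a smooth law may be asymmetric, lacunary, or concentrated in a
few directions.

\begin{theorem}[Smooth perturbations]\label{main}
Let $d\ge1$ and let $Y$ be smooth.
\begin{enumerate}[(i)]
\item If $Y$ is recurrent, then $\Lambda(\sigma Y)$ is rigid for all $\sigma>0$.
\item If $Y$ is transient, then $\Lambda(\sigma Y)$ is tolerant for all
sufficiently large $\sigma$.
\end{enumerate}
\end{theorem}

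For regular tails in low dimensions the scale plays no role. We call $Y$
{\df regular} if $f(x)=h(\|x\|)$ for a non-increasing function $h$ that
satisfies $h(2r)\ge c\,h(r)$ for some $c>0$ and all $r>0$.

\begin{theorem}[Regular perturbations]\label{regular}
Let $Y$ be regular. If $d\le 2$, then the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda(Y)$ is insertion-tolerant.
\item $\Lambda(Y)$ is deletion-tolerant.
\item $\Lambda(Y)$ is not rigid.
\item $Y$ is transient.
\item $\displaystyle\int_1^\infty\frac{r^{1-d}\,dr}{\E\min\{\|Y\|^2,r^2\}}<\infty$.
\end{enumerate}
If $d\ge3$, then $\Lambda(Y)$ is tolerant provided that
$\sup_r r^d\,\P(\|Y\|>r)=\infty$.
\end{theorem}

The closest earlier work is that of Peres and Sly \cite{PS}. They proved that
Gaussian perturbations in $d\ge3$ give a rigid process for small variance and a
tolerant one for large variance; so Theorem \ref{main} (ii) cannot hold for all
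$\sigma$. They showed that symmetric $\alpha$-stable perturbations in $d=1$ give
tolerance exactly when $\alpha<1$, so that an infinite mean is not enough. They
also showed that (i) and (ii) of Theorem \ref{regular} are equivalent for every
positive density.

Peres and Sly gave two general sufficient conditions for tolerance. The first
applies for $d\ge3$ when unit shifts change $f$ little in $L^2$, and rests on
the unpredictable paths of Benjamini, Pemantle and Peres \cite{BPP}. The second
is the pointwise bound $f(x)\ge c\min\{1,\|x\|^{-s}\}$ for some $s<2d$. In
dimensions $1$ and $2$ this leaves open the borderline tails, and the laws that
are heavy-tailed only along some scales or directions. See also \cite{Arai} for
uniform perturbations, and \cite{LR2} for a survey.

The new content of Theorems \ref{main} and \ref{regular} is that transience
implies tolerance. The implication from recurrence to rigidity comes from the
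method of linear statistics \cite{GP,HS}. It is essentially a case of the
spectral criterion of Lachi\`eze-Rey \cite{LR}, and we include its short proof
for completeness. That method looks for functions $\varphi$ that equal $1$ on a
large set and for which $\sum_z\var\varphi(z+Y)$ is small. Its failure shows
only that no \emph{linear} statistic detects a missing point. The next result
says that if it fails by a definite margin, then no statistic does.

A {\df test function} is a bounded Borel function $\varphi:\R^d\to\R$ with
bounded support. For a random vector $A$, set
\[
V_A(\varphi):=\sum_{z\in\Z^d:\ z_1\ge1}\var\varphi(z+A).
\]

\begin{theorem}[Variance criterion]\label{criterion}
Suppose that $f>0$ everywhere, and let $0<\theta<1$. Each of the following
conditions implies that $\Lambda(Y)$ is tolerant.
\begin{enumerate}[(i)]
\item For every test function, $(\E\varphi(Y))^2\le\theta\, V_Y(\varphi)$.
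\item There are $p>0$ and a random vector $A$ with an everywhere positive
density $a$ such that $f\ge pa$, and such that for every test function,
\[
\E[\varphi(A)^2]\le\tfrac12\,\theta p\, V_A(\varphi).
\]
\end{enumerate}
\end{theorem}

The proof uses no paths and no coupling. An inserted point can exchange roles
with the point that came from any site $z$, after which that point is the
inserted one. If we insist that successive exchanges move to the right, then
their contributions are orthogonal, and we obtain a closed inequality for the
$L^2$ norm of the likelihood ratio. The ordering acts like time in the second
moment method for directed polymers \cite{Bolt}.

The price of the ordering is that $V_A$ involves only half of the lattice. We
therefore need to know that an arbitrary transient symmetric walk remains
transient when it is confined to a half-space. Let $H:=\{x\in\R^d:x_1>0\}$. For
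a symmetric probability density $q$ on $\R^d$ and $u\in L^2(H)$, set
\[
\En(u):=\frac12\int_H\int_H\big(u(x)-u(y)\big)^2q(x-y)\,dx\,dy .
\]

\begin{theorem}[Transience in a half-space]\label{half}
Let $q$ be a symmetric probability density with
$G:=\sum_{n\ge1}\|q^{*n}\|_\infty<\infty$. For every $u\in L^2(H)$,
\[
\leb\big\{x\in H:\ u(x)^2>1280\,(1+G)\,\En(u)\big\}\le\tfrac14 .
\]
\end{theorem}

Section \ref{examples} contains examples, and Section \ref{basic} contains two
preliminary facts. Theorems \ref{criterion} and \ref{half} are proved in
Sections \ref{exchange} and \ref{walk}, and are combined to give Theorems
\ref{main} and \ref{regular} in Sections \ref{smoothsec} and \ref{regsec}.
Section \ref{line} supplies the proof for the last of the examples.

\section{Examples}\label{examples}

\begin{example}[Borderline tails]
Let $Y$ be regular, with $f(x)$ of order $\|x\|^{-2d}(\log\|x\|)^\gamma$ at
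infinity. We apply Theorem \ref{regular}.

If $d=1$, then $\E\min\{Y^2,r^2\}$ is of order $r(\log r)^\gamma$. So the
process is tolerant for $\gamma>1$ and rigid for $\gamma\le1$, although the mean
is infinite for all $\gamma\ge-1$. If $d=2$ and $\gamma>-1$, then the
corresponding order is $(\log r)^{\gamma+1}$. So the process is tolerant for
$\gamma>0$ and rigid for $\gamma\le0$. If $d\ge3$, then it is tolerant for
$\gamma>0$. \egg
\end{example}

\begin{example}[Heavy tails in one direction]
Let $d=2$ and $Y=(X,0)+N$, where $N$ is a standard Gaussian vector and $X$ is an
independent symmetric $\alpha$-stable variable. Near the origin,
$1-|\chi(k)|^2$ is of order $|k_1|^\alpha+k_2^2$, so \eqref{cf} holds for every
$\alpha<2$. Hence $\Lambda(\sigma Y)$ is tolerant for large $\sigma$, even
though the second coordinate of the perturbation is Gaussian. \egg
\end{example}

\begin{example}[Lacunary tails]\label{lacunary}
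Let $d=1$, let $\ell\ge25$ be an integer, and let $X$ take each of the values
$\pm\ell^n$ with probability $\ell^{-n/2}$ for $n\ge1$, and the value $0$
otherwise. Let $Y=X+\e N$, where $N$ is an independent standard Gaussian
variable. This law is smooth but not regular, and it has a phase transition, as
the next result shows. \egg
\end{example}

\begin{proposition}[A phase transition on the line]\label{transition}
In Example \ref{lacunary}, if $\ell$ is large and $\e>0$ is small, then
$\Lambda(\sigma Y)$ is tolerant for all large $\sigma$, but it is not
deletion-tolerant for $\sigma=1$.
\end{proposition}

\begin{remark}[The constant in Theorem \ref{criterion}]
The condition $\theta<1$ cannot be weakened to $\theta<\infty$. The proof of
Theorem \ref{main} gives the inequality in Theorem \ref{criterion} (i) with some
finite $\theta$ for every Gaussian $Y$ in $d\ge3$, including those of small
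variance, for which $\Lambda(Y)$ is rigid \cite{PS}. \egg
\end{remark}

Our results do not locate the transition when there is one. They also leave the
following open.

\begin{question}
For smooth $Y$, is the set of $\sigma$ for which $\Lambda(\sigma Y)$ is tolerant
always an interval? Does Theorem \ref{regular} hold for $d\le2$ without the
assumption $h(2r)\ge c\,h(r)$?
\end{question}

\section{Basic results}\label{basic}

\begin{proposition}\label{rigid}
If $Y$ has a density and is recurrent, then $\Lambda(Y)$ is rigid.
\end{proposition}

\begin{proof}
Let $\psi:=1-|\chi|^2$, which is continuous and is positive away from the
origin. For $\varphi\in L^2(\R^d)$, Plancherel's theorem gives
\[
\D(\varphi):=\int_{\R^d}\var\varphi(x+Y)\,dx
=(2\pi)^{-d}\int|\widehat\varphi(k)|^2\psi(k)\,dk .
\]
Thus $\sqrt{\D}$ is a seminorm that is bounded by the $L^2$ norm. For $\eta>0$,
set
\[
Z_\eta:=\int_{\|k\|<1}\frac{dk}{\psi(k)+\eta},\qquad
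\varphi_\eta(x):=\frac1{Z_\eta}\int_{\|k\|<1}\frac{e^{ik\cdot x}\,dk}{\psi(k)+\eta}.
\]
By recurrence, $Z_\eta\to\infty$ as $\eta\to0$. Hence $\varphi_\eta\to1$
uniformly on bounded sets, and $\D(\varphi_\eta)\le(2\pi)^d/Z_\eta\to0$.

Let $S$ be bounded. Redefine $\varphi_\eta$ to be $1$ on a ball containing
$S+[0,1]^d$, and to be $0$ outside a very large ball. The change can be made
small in $L^2$, so we obtain test functions $\varphi$ that equal $1$ on
$S+[0,1]^d$ and have $\D(\varphi)$ arbitrarily small. There is $x\in[0,1]^d$
with $\sum_z\var\varphi(x+z+Y)\le\D(\varphi)$. The function
$g:=\varphi(x+\cdot)$ equals $1$ on $S$, and $\var\int g\,d\Lambda\le\D(\varphi)$.
Therefore
\[
\E\int g\,d\Lambda-\int_{S^c}g\,d\Lambda,
\]
which is a function of $\Lambda|_{S^c}$, is within $\sqrt{\D(\varphi)}$ of
$\Lambda(S)$ in $L^2$.
\end{proof}

Write $\Lambda^z:=\Lambda-\delta_{z+Y_z}$. The next lemma and its proof by the
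zero-one law are due in substance to Peres and Sly \cite{PS}.

\begin{lemma}\label{zeroone}
If $f>0$ everywhere and $\Lambda\prec\Lambda^0$, then $\Lambda$ is
deletion-tolerant.
\end{lemma}

\begin{proof}
Let $\N$ be the set of configurations where the density of the law of $\Lambda$
with respect to that of $\Lambda^0$ vanishes. Then $\P(\Lambda\in\N)=0$. Also,
any subset of $\N^c$ that is null for $\Lambda$ is null for $\Lambda^0$.

Fix a set $T\subset\Z^d\setminus\{0\}$ of finite size $n$. Let $\A$ be the set
of configurations $\omega$ that have distinct points $x_1,\dots,x_n$ such that
$\omega-\sum_i\delta_{x_i}+\sum_i\delta_{y_i}\in\N$ for a set of
$(y_1,\dots,y_n)$ of positive Lebesgue measure. Resampling any $n$ of the
variables $Y_z$ preserves the law of $\Lambda$. Since $f>0$, it follows that
$\P(\Lambda\in\A)=0$, and hence that $\P(\Lambda^0\in\A\setminus\N)=0$.

So on the event $\{\Lambda^0\notin\N\}$, resampling $(Y_z)_{z\in T}$ a.s.\ leaves
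$\Lambda^0$ outside $\N$. Up to null sets, this event therefore depends only on
$(Y_z)_{z\notin T}$. It has positive probability, so by Kolmogorov's zero-one
law it has probability one. Thus $\Lambda^0\prec\Lambda$, and by
$\Z^d$-invariance $\Lambda^z\prec\Lambda$ for all $z$. If $Z$ is a point of
$\Lambda$, then $\Lambda-\delta_Z$ is always one of the countably many processes
$\Lambda^z$. Hence $\Lambda-\delta_Z\prec\Lambda$.
\end{proof}

\section{The variance criterion}\label{exchange}

For $t\in\Z$, let $\Lambda_t:=\sum_{z:\,z_1>t}\delta_{z+Y_z}$. In case (i) of
Theorem \ref{criterion} we take $A$ to have the law of $Y$, so that $a=f$. In
both cases $A$ is independent of $(Y_z)$. Theorem \ref{criterion} follows from
the next estimate.

\begin{lemma}\label{insert}
Under either condition of Theorem \ref{criterion}, for every measurable set $\A$
of configurations,
\[
\P(\Lambda_0+\delta_A\in\A)^2\le(1-\theta)^{-1}\,\P(\Lambda_0\in\A).
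\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemma \ref{insert} we have $\Lambda_0+\delta_A\prec\Lambda_0$. Adding an
independent process to both sides preserves this relation. So
$\Lambda+\delta_A\prec\Lambda$ and $\Lambda^0+\delta_A\prec\Lambda^0$. Since
$a>0$, we may replace $A$ here by any independent random vector that has a
density. The first relation then gives insertion-tolerance. The second gives
$\Lambda=\Lambda^0+\delta_{Y_0}\prec\Lambda^0$, so Lemma \ref{zeroone} gives
deletion-tolerance.
\end{proof}

\begin{proof}[Proof of Lemma \ref{insert}]
We first regularize the problem. Fix $\eta>0$, and let $\Pi$ be an independent
Poisson process with the periodic, locally integrable intensity
\[
\lambda(y):=\eta\sum_{z\in\Z^d}a(y-z).
\]
Set $\Xi_t:=\Pi+\Lambda_t$. For a bounded Borel function $g$ on $\R^d$, define
\[
\|g\|_*:=|\E g(Y)|\ \text{ in case (i)},\qquad
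\|g\|_*:=\big(\E[g(A)^2]\big)^{1/2}\ \text{ in case (ii)}.
\]
In both cases this is a seminorm, with $\|1\|_*=1$ and
$(\E g(A))^2\le\|g\|_*^2\le\E[g(A)^2]$.

Call a function $F$ on locally finite point measures {\df local} if it is
bounded and measurable and depends only on the restriction to some bounded set.
For such $F$, let $F^+(y):=\E F(\Xi_0+\delta_y)$. Let $C_\eta\in[0,\infty]$ be
the least constant such that
\begin{equation}\label{defC}
\|F^+\|_*^2\le C_\eta\,\E[F(\Xi_0)^2]\quad\text{for all local }F.
\end{equation}
Given a local $F$, the function $\varphi:=F^+-\E F(\Xi_0)$ is a test function.
We will prove that
\begin{align}
\|\varphi\|_*^2&\le\eta^{-1}\var F(\Xi_0),\label{crude}\\
\|\varphi\|_*^2&\le\theta\, C_\eta\var F(\Xi_0).\label{boot}
\end{align}

These two bounds suffice. Indeed, if $\|\varphi\|_*^2\le\kappa\var F(\Xi_0)$,
then the triangle and Cauchy--Schwarz inequalities give
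\[
\|F^+\|_*^2\le\Big(|\E F(\Xi_0)|+\sqrt{\kappa\var F(\Xi_0)}\Big)^2
\le(1+\kappa)\,\E[F(\Xi_0)^2].
\]
So \eqref{crude} shows that $C_\eta<\infty$, and then \eqref{boot} shows that
$C_\eta\le1+\theta C_\eta$. Hence $C_\eta\le(1-\theta)^{-1}$ for every $\eta$.
As $\eta\to0$, the probability that $\Pi$ has a point in a given bounded set
tends to $0$. The lemma therefore follows from \eqref{defC} for sets $\A$ whose
indicator is local. Such sets form an algebra that generates the
$\sigma$-field. So any measurable set can be approximated by them under the two
laws simultaneously, and the general case follows.

To prove \eqref{crude}, we use the Mecke equation \cite[Theorem 4.1]{LP}. It
gives
\[
\cov\Big(F(\Xi_0),\int\varphi\,d\Pi\Big)=\int\varphi^2\lambda
=\var\int\varphi\,d\Pi .
\]
By the Cauchy--Schwarz inequality, $\int\varphi^2\lambda\le\var F(\Xi_0)$. Since
$\lambda\ge\eta a$, this implies \eqref{crude}.

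It remains to prove \eqref{boot}. Let $\F_t$ be the $\sigma$-field generated by
$\Pi$ and the variables $Y_w$ with $w_1>t$. For $z\in\Z^d$ with $z_1\ge1$, set
\[
\Delta_z:=\E\big[F(\Xi_0)\mid Y_z,\F_{z_1}\big]-\E\big[F(\Xi_0)\mid\F_{z_1}\big].
\]
Suppose that $w\ne z$ and $w_1\ge z_1$. Then $\Delta_w$ does not depend on
$Y_z$, whereas $\Delta_z$ has mean zero when we integrate over $Y_z$ alone. So
the variables $\Delta_z$ are centred and pairwise orthogonal. Moreover
$\E[F(\Xi_0)\Delta_z]=\E[\Delta_z^2]$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_{z:\,z_1\ge1}\E[\Delta_z^2]\le\var F(\Xi_0).
\end{equation}

Now fix $z$ and put $t:=z_1\ge1$. Write $\Xi_0=\Gamma+\delta_{z+Y_z}+\Xi_t$,
where the three terms are independent. For $y\in\R^d$, define a local function
$F_y$ of a deterministic configuration $\omega$ by
\[
F_y(\omega):=\E F(\Gamma+\delta_{z+y}+\omega)-\E F(\Gamma+\delta_{z+Y_z}+\omega).
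\]
Then $\Delta_z=F_{Y_z}(\Xi_t)$, and so
\begin{equation}\label{increment}
\E[\Delta_z^2]=\int\E\big[F_y(\Xi_t)^2\big]f(y)\,dy .
\end{equation}
Define also
\[
u(y,y'):=\E F(\Gamma+\delta_{z+y}+\delta_{z+y'}+\Xi_t),\qquad
v(y'):=\E u(Y,y')=F^+(z+y').
\]
The key point is that $u$ is \emph{symmetric}: $F$ cannot tell the inserted
point from the point that came from $z$.

We have $\E F_y(\Xi_t+\delta_{z+y'})=u(y,y')-v(y')$. Also, $\Xi_t$ has the law
of $\Xi_0$ translated by $z$. Applying \eqref{defC} to a translate of $F_y$
therefore gives, for every $y$,
\begin{equation}\label{each}
\|u(y,\cdot)-v\|_*^2\le C_\eta\,\E\big[F_y(\Xi_t)^2\big].
\end{equation}

In case (i), symmetry gives $\E u(y,Y)=v(y)$. So the left side of \eqref{each}
is $(v(y)-\E v(Y))^2$. Integrating against $f$ and using \eqref{increment}, we
obtain
\[
\var\varphi(z+Y)=\var v(Y)\le C_\eta\,\E[\Delta_z^2].
\]

In case (ii), let $A'$ be an independent copy of $A$. Integrating \eqref{each}
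against $a\le f/p$ gives
\[
\E\big[(u(A,A')-v(A'))^2\big]\le p^{-1}C_\eta\,\E[\Delta_z^2].
\]
By symmetry, the same bound holds with $v(A)$ in place of $v(A')$. Hence
\[
\var\varphi(z+A)=\tfrac12\,\E\big[(v(A)-v(A'))^2\big]
\le2p^{-1}C_\eta\,\E[\Delta_z^2].
\]

In each case we sum over $z$, use \eqref{bessel}, and apply the hypothesis of
Theorem \ref{criterion} to $\varphi$. This gives \eqref{boot}.
\end{proof}

\section{Random walk in a half-space}\label{walk}

Theorem \ref{half} is a consequence of the following inequality of Faber--Krahn
type. The deduction is the standard truncation argument by which such
inequalities bound capacities; see \cite{Grig}. The proof of the lemma adapts
the averaging argument of Coulhon and Saloff-Coste \cite{CSC}, with an extra
step to deal with the boundary. Norms without a subscript are those of $L^2(H)$
when they are applied to functions.

\begin{lemma}\label{fk}
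Let $q$ be a symmetric probability density and let $n\ge1$. If $u\in L^2(H)$
vanishes outside a set $S$ with $\leb(S)\,\|q^{*n}\|_\infty\le\frac14$, then
$\|u\|^2\le60\,n\,\En(u)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{half}]
Since $\En(|u|)\le\En(u)$, we may assume that $u\ge0$. For $i\ge0$, set
\[
\tau_i:=\inf\big\{\tau\ge0:\leb\{u>\tau\}\le4^{i-1}\big\},\qquad
u_i:=\min\{u,\tau_i\}-\min\{u,\tau_{i+1}\}.
\]
Since $u\in L^2(H)$, the levels $\tau_i$ are finite and decrease to $0$. For
fixed $x$ and $y$, the differences $u_i(x)-u_i(y)$ all have the same sign, and
their sum is at most $|u(x)-u(y)|$ in absolute value. Hence
$\sum_i\En(u_i)\le\En(u)$.

The function $u_i$ vanishes outside a set of measure at most $4^i$. It equals
$\tau_i-\tau_{i+1}$ on a set of measure at least $4^{i-1}$. Let $n_i$ be the
least $n\ge1$ with $\|q^{*n}\|_\infty\le4^{-i-1}$. By Lemma \ref{fk},
\[
4^{i-1}(\tau_i-\tau_{i+1})^2\le60\,n_i\,\En(u_i).
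\]
Summing square roots and using the Cauchy--Schwarz inequality gives
$\tau_0^2\le240\,\En(u)\sum_in_i4^{-i}$. Finally,
\[
\sum_{i\ge0}n_i4^{-i}\le\sum_{i\ge0}4^{-i}
+\sum_{n\ge1}\ \sum_{i:\ 4^{-i}<4\|q^{*n}\|_\infty}4^{-i}
\le\frac43+\frac{16}3\,G .
\]
So $\tau_0^2\le1280\,(1+G)\,\En(u)$, while $\leb\{u>\tau_0\}\le\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fk}]
Let $\xi$ have density $q$. The function $r\mapsto\E\min\{\xi_1^2/r^2,1\}$ is
continuous and decreases from $1$ to $0$, so we may choose $r>0$ with
\begin{equation}\label{chooser}
\E\min\{\xi_1^2/r^2,1\}=\frac1{4n}.
\end{equation}
We treat separately the points of $H$ that are far from the boundary and those
that are near it.

Consider the random walk with step density $q$. By Kolmogorov's maximal
inequality for the truncated steps, the probability that its first coordinate
moves by $r$ or more within $n$ steps is at most
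\[
n\,\P(|\xi_1|>r)+n\,r^{-2}\,\E\big[\xi_1^2;\,|\xi_1|\le r\big]=\tfrac14 .
\]
The probability that it is in $S$ at time $n$ is also at most $\frac14$. Let
$(W_j)$ be the walk on $H$ obtained by suppressing every step that would leave
$H$. It follows that $\P_x(u(W_n)=0)\ge\frac12$ whenever $x_1>r$.

The transition operator $P$ of $(W_j)$ is a self-adjoint contraction of
$L^2(H)$, and $\langle u,(1-P)u\rangle=\En(u)$. Since $1-s^n\le n(1-s)$ for
$s\in[-1,1]$, the spectral theorem gives
\[
\int_H\E_x\big[(u(W_n)-u(x))^2\big]\,dx=2\,\langle u,(1-P^n)u\rangle\le2n\,\En(u).
\]
Therefore
\begin{equation}\label{far}
\int_{x_1>r}u(x)^2\,dx\le4n\,\En(u).
\end{equation}

Next we move away from the boundary along a straight line. For $s\in H$, let
$D(s):=\|u(\cdot+s)-u\|^2$. Then $\En(u)=\int_HD(s)q(s)\,ds$. Since
$H+s\subset H$, the triangle inequality gives $D(js)\le j^2D(s)$ for all
integers $j\ge1$. Take $j(s):=\lceil r/s_1\rceil$, which is at most
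$2/\min\{s_1/r,1\}$. Then
\[
\int_HD\big(j(s)s\big)\min\{s_1^2/r^2,1\}\,q(s)\,ds\le4\,\En(u).
\]
By \eqref{chooser} and symmetry, the weight on the left has total mass $1/(8n)$.
So there is a vector $y=j(s)s$ with $y_1\ge r$ and $D(y)\le32n\,\En(u)$.
Together with \eqref{far}, this gives
\[
\|u\|\le\sqrt{D(y)}+\|u(\cdot+y)\|\le(\sqrt{32}+2)\sqrt{n\,\En(u)},
\]
and $(\sqrt{32}+2)^2<60$.
\end{proof}

We now express Theorem \ref{half} in terms of variances. For a bounded
probability density $b$ with characteristic function $\widehat b$, set
\begin{equation}\label{defG}
G(b):=(2\pi)^{-d}\int_{\R^d}\frac{|\widehat b(k)|^2}{1-|\widehat b(k)|^2}\,dk .
\end{equation}

\begin{corollary}\label{variance}
Let $A$ and $B$ have densities $a$ and $b$, where $b$ is bounded and
$G(b)<\infty$. Suppose that $b(y-x)\le Ka(y)$ for all $y\in\R^d$ and
$x\in[-1,1]^d$. Then for every $\sigma\ge1$ and every test function $\varphi$
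there is $x\in[0,1]^d$ such that
\[
\E\big[\varphi(\sigma(x+B))^2\big]\le3000\,K\,(1+G(b))\,\sigma^{-d}\,V_{\sigma A}(\varphi).
\]
\end{corollary}

\begin{proof}
Let $g:=\varphi(\sigma\,\cdot)$. Define
\[
u(x):=\E g(x+B),\qquad v(x):=\var g(x+B),\qquad Q:=\int_Hv(x)\,dx .
\]
Then $u\in L^2(H)$ and $Q<\infty$. Let $q(s):=\int b(y)b(y+s)\,dy$. This is a
symmetric density with Fourier transform $|\widehat b|^2$, so
$\sum_{n\ge1}\|q^{*n}\|_\infty=G(b)$. For any $x$, $x'$ and $y$,
\[
(u(x)-u(x'))^2\le2\,(g(y)-u(x))^2+2\,(g(y)-u(x'))^2 .
\]
Multiplying by $\frac12b(y-x)b(y-x')$ and integrating over $x,x'\in H$ and
$y\in\R^d$ gives $\En(u)\le2Q$.

By Theorem \ref{half}, the subset of $H$ where $u^2>2560\,(1+G(b))\,Q$ has
measure at most $\frac14$. By Markov's inequality, so does the subset where
$v>4Q$. Some $x\in(0,1)^d$ lies in neither, and for this $x$,
\[
\E[g(x+B)^2]=u(x)^2+v(x)\le3000\,(1+G(b))\,Q .
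\]

It remains to bound $Q$. The cubes $\sigma^{-1}(z+(-1,0]^d)$ with $z\in\Z^d$ and
$z_1\ge1$ partition $H$. For $x$ in the cube of $z$, the density of $x+B$ is at
most $K$ times that of $\sigma^{-1}z+A$. A variance is the least mean square
deviation from a constant, so $v(x)\le K\var\varphi(z+\sigma A)$. Hence
$Q\le K\sigma^{-d}V_{\sigma A}(\varphi)$.
\end{proof}

\section{Smooth perturbations}\label{smoothsec}

Smoothness enters only through the positivity of $f$ and the following lemma.

\begin{lemma}\label{compare}
If $Y$ is smooth and transient, then there are a constant $K$ and a bounded
probability density $b$ with $G(b)<\infty$ such that for all $x\in[-1,1]^d$,
\begin{equation}\label{twobounds}
b(\cdot-x)\le Kf\qquad\text{and}\qquad\int\frac{f(y)^2}{b(y-x)}\,dy\le K .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is a case of Proposition \ref{rigid}. For (ii), let $B$ have the
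density $b$ of Lemma \ref{compare}, let $\sigma\ge1$, and let $\varphi$ be a
test function. Take $x$ from Corollary \ref{variance} with $A=Y$. By the
Cauchy--Schwarz inequality and \eqref{twobounds},
\[
\big(\E\varphi(\sigma Y)\big)^2\le K\,\E\big[\varphi(\sigma(x+B))^2\big]
\le3000\,K^2(1+G(b))\,\sigma^{-d}\,V_{\sigma Y}(\varphi).
\]
A smooth law has an everywhere positive density. So Theorem \ref{criterion} (i)
applies as soon as $\sigma^d>3000\,K^2(1+G(b))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
A bounded density $b$ has $\widehat b\in L^2$, and $|\widehat b|$ is bounded
away from $1$ on $\{\|k\|\ge1\}$. So $G(b)<\infty$ provided that $\widehat b$
satisfies \eqref{cf}.

In case (a) of the definition of smoothness, $f$ is bounded, and we take $b=f$.
Both bounds in \eqref{twobounds} follow by iterating (a).

In case (b) we may assume that $N$ is centred, with covariance $\Sigma$. Let $b$
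be the density of $X+\frac{\sqrt3}2N$. If $X=0$, then the first bound in
\eqref{twobounds} holds because $\frac34<1$, and the second holds because
$\frac34>\frac12$. Both bounds survive convolution of $f$ and $b$ with the law
of $X$; for the second this is the Cauchy--Schwarz inequality. Finally, put
$\alpha:=|\E e^{ik\cdot X}|^2$ and $\beta:=e^{-k\cdot\Sigma k/4}$. Then
\[
1-|\chi|^2=1-\alpha\beta^4\le(1-\alpha\beta^3)+(1-\beta)\le2\,(1-\alpha\beta^3)
=2\,(1-|\widehat b|^2),
\]
so $\widehat b$ satisfies \eqref{cf}.
\end{proof}

\section{Regular perturbations}\label{regsec}

Let $Y$ be regular. We may take $h$ to be left-continuous, and it is positive
everywhere. A radially non-increasing density is a mixture of uniform densities
on centred balls. So we may write $Y=\rho U$, where $U$ is uniform on the unit
ball and $\rho>0$ is independent of $U$. Set
\[
m(r):=\E\min\{\rho^2,r^2\},\qquad
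I(L):=\int_L^\infty\frac{r^{1-d}\,dr}{\E[\min\{\rho^2,r^2\};\,\rho\ge L]} .
\]
We will apply Theorem \ref{criterion} (ii) to the part of $Y$ with $\rho\ge L$.
The following two lemmas show that a suitable $L$ exists.

\begin{lemma}\label{smallI}
If $\inf_{L\ge1}I(L)=0$, then $\Lambda(Y)$ is tolerant.
\end{lemma}

\begin{lemma}\label{scale}
If $d\le2$ and $\int_1^\infty r^{1-d}m(r)^{-1}\,dr<\infty$, then
$\inf_{L\ge1}I(L)=0$.
\end{lemma}

The characteristic function $\phi$ of $U$ is real. For some $c_1>0$ that depends
only on $d$, it satisfies
\begin{equation}\label{ball}
c_1\min\{\|k\|^2,1\}\le1-\phi(k)\le2\min\{\|k\|^2,1\},\qquad1+\phi(k)\ge c_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{regular}]
Since $\chi(k)=\E\phi(\rho k)$, it follows from \eqref{ball} that $1-\chi(k)^2$
is within constant factors of $\|k\|^2m(1/\|k\|)$. Also
\[
\E\|U\|^2\,m(r)\le\E\min\{\|Y\|^2,r^2\}\le m(r).
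\]
Substituting $\|k\|=1/r$ in \eqref{cf} shows that each of (iv) and (v) is
equivalent to $\int_1^\infty r^{1-d}m(r)^{-1}\,dr<\infty$. (For $d=1$ such tests
for transience go back to Shepp \cite{Shepp}.)

Let $d\le2$. Each of (i) and (ii) implies (iii), and (iii) implies (iv) by
Proposition \ref{rigid}. By Lemmas \ref{smallI} and \ref{scale}, (iv) implies
both (i) and (ii).

If $d\ge3$, then
\[
I(L)\le\int_L^\infty\frac{r^{1-d}\,dr}{L^2\,\P(\rho\ge L)}
\le\frac1{(d-2)\,L^d\,\P(\|Y\|>L)},
\]
and the last assertion follows from Lemma \ref{smallI}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smallI}]
In this proof, $K$ and the constants $C_i$ depend only on $d$ and on the
constant $c$ in the definition of regularity. Fix $L\ge1$ with $I(L)<\infty$.
Let $p:=\P(\rho\ge L)$, and let $A$ have the law of $Y$ conditioned on
$\rho\ge L$. Its density is
\[
a(y)=p^{-1}h\big(\max\{\|y\|,L\}\big),
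\]
so $a>0$ and $f\ge pa$. Let $b$ be the density of $B:=A/L$. For $x\in[-1,1]^d$,
the numbers $\max\{\|y-x\|,1\}$ and $\max\{\|y\|,1\}$ are within a factor
$1+\sqrt d$ of each other. Regularity therefore gives
\begin{equation}\label{shift}
K^{-1}b(y)\le b(y-x)\le Kb(y).
\end{equation}

Next we bound $G(b)$. By \eqref{ball},
\[
1-\widehat b(k)^2\ge c_1^2\,w(k),\quad\text{where}\quad
w(k):=\E\big[\min\{\rho^2\|k\|^2/L^2,1\}\,\big|\,\rho\ge L\big].
\]
We have $w\le1$, with equality for $\|k\|\ge1$. Since $b$ is a mixture of
uniform densities on balls of radius at least $1$, we have $\sup b\le C_1$, and
so $\int\widehat b^{\,2}\le(2\pi)^dC_1$. Substituting $\|k\|=L/r$, we obtain
\[
1+G(b)\le C_2\int_{\|k\|<1}\frac{dk}{w(k)}=C_3\,p\,L^d\,I(L).
\]

Apply Corollary \ref{variance} with both of its densities equal to $b$, and with
$\sigma=L$. Together with \eqref{shift}, it gives for every test function
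\[
\E[\varphi(A)^2]\le K\,\E\big[\varphi(L(x+B))^2\big]\le C_4\,p\,I(L)\,V_A(\varphi).
\]
If $L$ is chosen so that $I(L)<1/(2C_4)$, then Theorem \ref{criterion} (ii)
applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
Write $\mu(dr):=r^{1-d}\,dr$ on $[1,\infty)$. Since $d\le2$, we have
$\mu(dr)\ge dr/r$. In particular $\mu$ is infinite, so the hypothesis forces
$m(r)\uparrow\infty$. The function $m$ is absolutely continuous, with
$m'(r)=2r\,\P(\rho\ge r)$ almost everywhere. For $r\ge L$,
\[
\E[\min\{\rho^2,r^2\};\,\rho\ge L]=m(r)-m(L)+L^2\,\P(\rho\ge L).
\]
The values of $r$ with $m(r)\ge2m(L)$ contribute at most
$2\int_L^\infty m^{-1}\,d\mu$ to $I(L)$, and this tends to $0$ as $L\to\infty$.
Let $J(L)$ be the contribution of the other values of $r$. It suffices to show
that $\liminf_{L\to\infty}J(L)=0$, which we do by averaging over $L$.

Choose $L_0\ge1$ with $m(L_0)\ge e$, and consider on $[L_0,\infty)$ the measure
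\[
\pi(dL):=\frac{m'(L)\,dL}{m(L)\log m(L)} .
\]
It is finite on bounded sets, and its total mass is infinite. Let $T$ be the set
of $L\ge L_0$ with $L^2\,\P(\rho\ge L)\ge1$. Outside $T$ we have $m'(L)\le2/L$
almost everywhere, so $\pi(T^c)\le2\int m^{-1}\,d\mu<\infty$. Hence
$\pi(T)=\infty$.

On the other hand, Fubini's theorem and the substitution $s=m(L)$ give
\[
\int_TJ\,d\pi\le\int_{L_0}^\infty\int_{\max\{e,\,m(r)/2\}}^{m(r)}
\frac{ds}{s\,(\log s)\,(m(r)-s+1)}\ \mu(dr).
\]
The inner integral is at most
\[
\frac2{m(r)}\cdot\frac{\log(m(r)+1)}{\log\max\{e,m(r)/2\}}\le\frac C{m(r)}
\]
for an absolute constant $C$. So $\int_TJ\,d\pi<\infty$. Since $T\cap[t,\infty)$
has infinite mass for every $t$, it follows that
$\liminf_{L\to\infty}J(L)=0$.
\end{proof}

\section{A phase transition on the line}\label{line}

The second half of the next proof is the path argument that Peres and Sly
\cite{PS} used for small perturbations, carried out in a metric adapted to $X$.

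\begin{proof}[Proof of Proposition \ref{transition}]
Since $\P(X=0)\ge\frac12$, the characteristic function $\chi_X$ of $X$ takes
values in $[0,1]$. For $0<|k|\le1/\ell$, choose $n\ge1$ with
$1/\ell<|k|\ell^n\le1$. Then
\[
1-|\chi(k)|^2\ge1-\chi_X(k)\ge2\,\ell^{-n/2}\big(1-\cos(k\ell^n)\big)
\ge2\big(1-\cos(1/\ell)\big)|k|^{1/2}.
\]
So $Y$ is transient, and Theorem \ref{main} gives tolerance for large $\sigma$.

Now let $\sigma=1$. Consider walks on $\Z$ that start at $0$ and take steps
$\pm1$ at cost $1$, and steps $\pm\ell^n$ at cost $n$ for $n\ge1$. There are at
most $8^j$ walks of total cost $j$, and each visits at most $j+1$ sites. Write
$Y_z=X_z+\e N_z$, and give the site $z$ the weight
\[
w_z:=\log_\ell\max\{|X_z|,1\}+\lfloor2\e|N_z|\rfloor .
\]
If $\ell$ is large and $\e$ is small, then $\E e^{6w_z}\le2$. The probability
that the sites visited by some walk of cost $j$ have total weight at least $j/2$
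is then at most $8^j2^{j+1}e^{-3j}$. This is summable, because $16<e^3$. So
a.s., for all large $j$, every walk of cost $j$ visits sites of total weight
less than $j/2$.

Suppose that $\Lambda$ is deletion-tolerant, so that $\Lambda^0\prec\Lambda$.
Then we can couple $(X_z,N_z)_{z\in\Z}$ with a copy $(X'_z,N'_z)_{z\in\Z}$ in
such a way that, with positive probability,
\[
\{z+Y_z:z\in\Z\}=\{z+Y'_z:z\ne0\}.
\]
On this event, define $z_0:=0$ and $z_{i+1}+Y'_{z_{i+1}}=z_i+Y_{z_i}$. The rule
that takes $z_i$ to $z_{i+1}$ is injective and never gives $0$, so the sites
$z_i$ are distinct. We have
\[
z_{i+1}-z_i=X_{z_i}-X'_{z_{i+1}}+\e(N_{z_i}-N'_{z_{i+1}}).
\]
The last term is an integer, and so its absolute value is at most
$\lfloor2\e|N_{z_i}|\rfloor+\lfloor2\e|N'_{z_{i+1}}|\rfloor$. Thus $z_i$ can be
joined to $z_{i+1}$ at a cost between $1$ and $w_{z_i}+w'_{z_{i+1}}$.

Concatenating these pieces gives walks of arbitrarily large cost $j$ whose sites
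have total $w$-weight and total $w'$-weight adding up to at least $j$. This
contradicts the previous bound, applied to each of the two copies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arai}
Y.~Arai.
Rigidity and non-rigidity for uniform perturbed lattice.
arXiv:1909.01555, 2019.

\bibitem{BPP}
I.~Benjamini, R.~Pemantle, and Y.~Peres.
Unpredictable paths and percolation.
{\em Ann. Probab.}, 26:1198--1211, 1998.

\bibitem{Bolt}
E.~Bolthausen.
A note on the diffusion of directed polymers in a random environment.
{\em Comm. Math. Phys.}, 123:529--534, 1989.

\bibitem{CF}
K.~L. Chung and W.~H.~J. Fuchs.
On the distribution of values of sums of random variables.
{\em Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{CSC}
T.~Coulhon and L.~Saloff-Coste.
Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
{\em Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem{GP}
S.~Ghosh and Y.~Peres.
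Rigidity and tolerance in point processes: Gaussian zeros and Ginibre
eigenvalues.
{\em Duke Math. J.}, 166:1789--1858, 2017.

\bibitem{Grig}
A.~Grigor'yan.
Analytic and geometric background of recurrence and non-explosion of the
Brownian motion on Riemannian manifolds.
{\em Bull. Amer. Math. Soc.}, 36:135--249, 1999.

\bibitem{HS}
A.~E. Holroyd and T.~Soo.
Insertion and deletion tolerance of point processes.
{\em Electron. J. Probab.}, 18, no.~74, 2013.

\bibitem{LR}
R.~Lachi\`eze-Rey.
Rigidity of random stationary measures and applications to point processes.
arXiv:2409.18519, 2024.

\bibitem{LR2}
R.~Lachi\`eze-Rey.
Hyperuniform random measures, transport and rigidity.
arXiv:2510.18392, 2025.

\bibitem{LP}
G.~Last and M.~Penrose.
{\em Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{PS}
Y.~Peres and A.~Sly.
Rigidity and tolerance for perturbed lattices.
arXiv:1409.4490, 2014.

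\bibitem{Shepp}
L.~A. Shepp.
Symmetric random walk.
{\em Trans. Amer. Math. Soc.}, 104:144--153, 1962.

\end{thebibliography}

\end{document}
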